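\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\vp{\varphi}
\def\ve{\varepsilon}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\tu{\widetilde u}
\def\cH{\mathcal H}
\def\cL{\mathcal L}

\begin{document}

\title{Sharp Conditions for Convergence to Equilibrium in a\\
Bulk-surface Coupled Cahn-Hilliard-diffusion System\\
for Lipid Raft Formation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider a surface Cahn-Hilliard system with an analytic singular potential that exchanges cholesterol with a diffusive bulk at a rate $A(t)\ge0$. Its free energy decreases for every such rate. Wu and Xu showed that all weak solutions converge to equilibrium if $A(t)=O(t^{-\alpha})$ with $\alpha>1$. We prove that $\alpha=1/3$ suffices and that this exponent is optimal. For every $\alpha<1/3$ we construct a domain, an analytic potential and a smooth integrable rate $A(t)=O(t^{-\alpha})$ for which a solution accumulates on a whole circle of stationary states. In particular, the hypothesis on $A$ cannot be dropped. We also prove convergence for all constant, periodic and monotone rates, and for arbitrary rates if the domain is a ball.
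\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded domain whose boundary $\Gamma$ is smooth and connected. This paper concerns the long-time behavior of the system
\begin{subequations}\label{sys}
\begin{alignat}{2}
&\partial_tu=D\Delta u, &\qquad&\text{in }\Omega\times(0,\infty),\\
&D\partial_{\mathbf n}u=A(t)(\eta-u), &&\text{on }\Gamma\times(0,\infty),\\
&\partial_t\vp=\Delta_\Gamma\mu,\qquad \mu=-\Delta_\Gamma\vp+W'(\vp)-\tfrac12\eta, &&\text{on }\Gamma\times(0,\infty),\\
&\partial_tv=\Delta_\Gamma\eta-A(t)(\eta-u),\qquad \eta=\tfrac4\delta\big(v-\tfrac{1+\vp}2\big), &&\text{on }\Gamma\times(0,\infty),
\end{alignat}
\end{subequations}
with constants $D,\delta>0$ and initial data $(u_0,\vp_0,v_0)$. The unknown $\vp$ describes the lipid composition of a cell membrane, and $u$, $v$ are the cholesterol concentrations in the cytosol and on the membrane. The standard potential is $W=\theta F_{\log}-\frac{\theta_0}2r^2$, where
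$$F_{\log}(r)=\tfrac12\big[(1+r)\ln(1+r)+(1-r)\ln(1-r)\big].$$

System \eqref{sys} is the \emph{equilibrium case} of the lipid raft model of Garcke, Kampmann, R\"atz and R\"oger \cite{GKRR}. For every $A\ge0$ it dissipates the free energy
$$\mathcal E=\frac12\int_\Omega u^2\,dx+E(\vp)+\frac\delta8\int_\Gamma\eta^2\,dS,\qquad E(\vp)=\int_\Gamma\Big(\frac12|\nabla_\Gamma\vp|^2+W(\vp)\Big)dS,$$
so one expects solutions to settle down. Abels and Kampmann \cite{AK} established well-posedness for a quartic potential. Wu and Xu \cite{WX} treated singular potentials and proved convergence to a single equilibrium \cite[Theorem 2.3]{WX} when $W$ is analytic, its convex part satisfies $F''\le Ce^{C|F'|}$, and
\begin{equation}\label{old}
A(t)\le C(1+t)^{-\alpha}\quad\text{for some }\alpha>1.
\end{equation}
This excludes the basic case of a positive constant $A$. To our knowledge it has remained the best result for \eqref{sys}. Decay assumptions are also the usual way to extend the \L ojasiewicz-Simon method \cite{Simon} to non-autonomous problems. We refer to \cite{HT,CJ} for the general theory and to \cite{KPSY} for a recent application to a convective bulk-surface Cahn-Hilliard system.

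It is natural to ask whether all solutions converge for \emph{every} admissible $A$. We answer this question as follows.
\begin{itemize}
\item[(1)] Convergence holds if \eqref{old} is satisfied with $\alpha=1/3$. It also holds for monotone rates, for rates that are persistent in a weak sense, and for all rates in a ball. No growth condition on $F''$ is needed (Theorem \ref{thm:conv}).
\item[(2)] Convergence can fail for every $\alpha<1/3$, even if $A$ is smooth and integrable. The same construction shows that our persistence condition is sharp (Theorem \ref{thm:non}).
\end{itemize}

The starting point of both proofs is that the imbalance between bulk and surface acts on the non-constant surface modes only at second order in $A$. For (1) we combine this with weighted energies and, at the endpoint $\alpha=1/3$, with an average of the trajectory over time windows of length $t^{1/3}$. For (2) we produce a very degenerate stationary state on a torus. Weak pulses of $A$ drive the solution around small loops near this state. Each loop rotates the pattern slightly, and the rotations are not summable.

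Several ingredients have known origins. The separation of almost stationary states from $\pm1$ goes back to Abels and Wilke \cite{AW}. The realization of prescribed jets on center manifolds is an idea of Pol\'a\v cik \cite{Po}, and nonconvergent solutions of heat equations with \emph{non-analytic} nonlinearities were found in \cite{PR}. The rotation produced by a loop is a geometric phase in the sense of \cite{Mo}, and we select the trajectory by a shooting argument of Wa\.zewski type.

\emph{Plan of the paper}. Section \ref{sec:main} contains the assumptions, the tools and the two theorems. They are proved in Sections \ref{sec:conv} and \ref{sec:non}, respectively.

\section{Main Results}\label{sec:main}

\subsection{Preliminaries}

We write $\|\cdot\|$ for the $L^2$-norm over $\Omega$ or $\Gamma$, and $\langle\cdot\rangle_\Omega$, $\langle\cdot\rangle_\Gamma$ for mean values. We set $\Pi w=w|_\Gamma-\langle w\rangle_\Gamma$, and $\|w\|_{-1}=\|\nabla_\Gamma(-\Delta_\Gamma)^{-1}w\|$ for $w$ of zero mean on $\Gamma$.

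\medskip\noindent\textbf{Basic assumptions}. The following hypotheses are taken from \cite{WX}.
\begin{itemize}
\item[\textbf{(H1)}] $W=F-\frac{\theta_0}2r^2$ is continuous on $[-1,1]$ and real analytic on $(-1,1)$. Moreover, $F''\ge\theta>0$, $F'(r)\to\pm\infty$ as $r\to\pm1$, and $F''$ is nondecreasing near $1$ and nonincreasing near $-1$.
\item[\textbf{(H2)}] $A\in C^1([0,\infty))\cap W^{1,\infty}(0,\infty)$ and $A\ge0$.
\item[\textbf{(H3)}] $u_0\in L^2(\Omega)$, $v_0\in L^2(\Gamma)$, $\vp_0\in H^1(\Gamma)$, $|\vp_0|\le1$ and $|\langle\vp_0\rangle_\Gamma|<1$.
\end{itemize}

\noindent\textbf{Analytic tools}. By \cite[Theorem 2.1]{WX}, problem \eqref{sys} has a unique global weak solution. The triple $(u,\vp,v)$ is continuous with values in $L^2\times H^1\times L^2$. The functions $u,\mu,\eta$ are locally square integrable in time with values in $H^1$, and so is $(\vp,F'(\vp))$ with values in $H^2\times L^2$. The quantities $\int_\Gamma\vp$ and $\int_\Omega u+\int_\Gamma v$ are conserved, and $\mathcal E$ is absolutely continuous with
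\begin{equation}\label{energy}
-\mathcal E'=Z^2+D\|\nabla u\|^2+A\|\eta-u\|^2_{L^2(\Gamma)},\qquad Z^2:=\|\nabla_\Gamma\mu\|^2+\|\nabla_\Gamma\eta\|^2.
\end{equation}

Put $M(\vp)=\Pi(-\Delta_\Gamma\vp+W'(\vp))$. A \emph{stationary state} is a solution $\vp_*\in H^2(\Gamma)$ of $M(\vp_*)=0$ with $|\langle\vp_*\rangle_\Gamma|<1$. By \cite[Lemma 2.2]{WX} (see also \cite{AW}), every stationary state satisfies $\max|\vp_*|<1$, and there is $\beta\in(1/2,1)$ such that
\begin{equation}\label{LS}
|E(\vp)-E(\vp_*)|\le C\|M(\vp)\|^{2\beta}
\end{equation}
for all $\vp$ that have the same mean as $\vp_*$ and are close to it in $H^2(\Gamma)$.

It is convenient to separate the mean values. Let $H$ be the Hilbert space of pairs of mean-free elements of $(H^1(\Gamma))'$, with the norm $\|\cdot\|_{-1}$ in each component. Define
$$X=(\vp,\Pi v),\quad J(X)=E(\vp)+\tfrac\delta8\|\Pi\eta\|^2,\quad \tu=u-\langle u\rangle_\Omega,\quad d=\langle\eta\rangle_\Gamma-\langle u\rangle_\Omega.$$
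The gradient of $J$ in $H$ is $\nabla J=(-\Delta_\Gamma\mu,-\Delta_\Gamma\eta)$, whose norm is $Z$. With $c_0=4/\delta+|\Gamma|/|\Omega|$, system \eqref{sys} becomes
\begin{align}
&\dot X=-\nabla J(X)+(0,f),\qquad f=A(\Pi\tu-\Pi\eta),\label{eqX}\\
&\dot d=-c_0A\,(d-\langle\tu\rangle_\Gamma),\label{eqd}\\
&\partial_t\tu-D\Delta\tu=\mathrm{const}(t),\qquad D\partial_{\mathbf n}\tu=A(d+\Pi\eta-\tu).\label{equ}
\end{align}
The conservation laws give
\begin{equation}\label{split}
\mathcal E=J+\tfrac12\|\tu\|^2+\tfrac{|\Gamma|}{2c_0}d^2+\mathrm{const}.
\end{equation}

Finally, let $|\cdot|_*$ be the norm of $H^{3/4}(\Omega)$, which controls the trace in $L^2(\Gamma)$. If $\langle z\rangle_\Omega=0$, $\partial_tz-D\Delta z=z_1+\mathrm{const}(t)$ and $D\partial_{\mathbf n}z=z_2$, then Duhamel's formula for the Neumann heat semigroup on $(H^{3/4}(\Omega))'$ yields
\begin{equation}\label{duh}
|z(t)|_*\le Ce^{-c(t-s)}|z(s)|_*+C\int_s^t\frac{e^{-c(t-r)}}{(t-r)^{3/4}}\big(\|z_1(r)\|+\|z_2(r)\|\big)\,dr.
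\end{equation}

\subsection{Statement of results}

\begin{theorem}[Convergence to equilibrium]\label{thm:conv}
Assume \textbf{(H1)}--\textbf{(H3)} and one of the following conditions:
\begin{itemize}
\item[(i)] $A(t)\le C(1+t)^{-1/3}$;
\item[(ii)] for every $\lambda\in(0,1)$, $\int_{\lambda t}^tA(s)\,ds\ge1$ for all sufficiently large $t$;
\item[(iii)] $A$ is eventually monotone;
\item[(iv)] $\Omega$ is a ball.
\end{itemize}
Then there are a stationary state $\vp_\infty$ and constants $u_\infty,\mu_\infty,\eta_\infty$ such that, with $v_\infty=\frac\delta4\eta_\infty+\frac12(1+\vp_\infty)$,
$$\|\vp(t)-\vp_\infty\|_{H^2(\Gamma)}+\|u(t)-u_\infty\|+\|v(t)-v_\infty\|+\|\mu(t)-\mu_\infty\|+\|\eta(t)-\eta_\infty\|\to0$$
as $t\to\infty$. If $A\notin L^1(0,\infty)$, then $u_\infty=\eta_\infty$.
\end{theorem}

\begin{theorem}[Nonconvergence]\label{thm:non}
Let $D,\delta>0$ and $\alpha\in(0,1/3)$. There exist a smooth solid torus of revolution $\Omega$, a potential $W=\ve F_{\log}+\text{polynomial}$ with $\ve>0$, a smooth rate $A(t)\le C(1+t)^{-\alpha}$ and initial data, satisfying \textbf{(H1)}--\textbf{(H3)}, with the following property. The $\omega$-limit set of $\vp(t)$ in $H^2(\Gamma)$ consists of all rotations of a stationary state that is not axisymmetric. In addition, one can arrange either of the following:
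\begin{itemize}
\item[(a)] $A\in L^1(0,\infty)$;
\item[(b)] there is $c>0$ such that $\int_{\lambda t}^tA(s)\,ds\to c\ln(1/\lambda)$ as $t\to\infty$, for every $\lambda\in(0,1)$.
\end{itemize}
\end{theorem}

\begin{remark}\rm
Condition (ii) covers positive constants, nonzero periodic rates and rates with a positive limit. Theorem \ref{thm:non} shows that the exponent in (i) is optimal. By (b), ``for every $\lambda$'' cannot be weakened to ``for some $\lambda$'' in (ii). The potential in Theorem \ref{thm:non} also satisfies $F''\le Ce^{C|F'|}$, so the example meets every hypothesis of \cite[Theorem 2.3]{WX} except \eqref{old}. We do not know whether nonconvergence occurs for the standard logarithmic potential without a polynomial correction.
\end{remark}

\section{Convergence to Equilibrium}\label{sec:conv}

\subsection{Properties valid for every exchange rate}

\begin{lemma}\label{lem:LS}
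Consider functions $\vp\in H^2(\Gamma)$ with $F'(\vp)\in L^2(\Gamma)$ and a fixed mean in $(-1,1)$.
\begin{itemize}
\item[(1)] If $\|M(\vp_n)\|\to0$, then a subsequence converges in $H^2(\Gamma)$ to a stationary state.
\item[(2)] For every $e\in\R$ there are $\beta\in(1/2,1)$ and $C>0$ such that $|E(\vp)-e|\le C\|M(\vp)\|^{2\beta}$ whenever $|E(\vp)-e|\le1/C$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Test $M(\vp_n)$ with $\Pi\vp_n$ and use $|F'(r)|\le CF'(r)(r-\langle\vp_n\rangle_\Gamma)+C$. This bounds $F'(\vp_n)$ in $L^1$. Testing with $-\Delta_\Gamma\vp_n$ and using the monotonicity of $F'$ then bounds $\vp_n$ in $H^2$ and $F'(\vp_n)$ in $L^2$. A subsequence converges uniformly, and the limit is stationary by maximal monotonicity. The limit stays away from $\pm1$, so $W'(\vp_n)$ converges uniformly and $\Delta_\Gamma\vp_n$ converges in $L^2$.

(2) Otherwise there are $\vp_n$ with $1/n\ge|E(\vp_n)-e|>n\|M(\vp_n)\|^{1+1/n}$. By (1), a subsequence converges to a stationary state of energy $e$. This contradicts \eqref{LS}.
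\end{proof}

By \eqref{energy} and the trace and Poincar\'e inequalities,
\begin{equation}\label{L1}
Z^2+\|\nabla u\|^2+Ad^2\le C|\mathcal E'|\in L^1(0,\infty).
\end{equation}
Test \eqref{equ} with $\tu$, multiply \eqref{eqd} by $d$, and subtract the results from \eqref{energy} according to \eqref{split}. This gives
\begin{equation}\label{Jid}
J'=-Z^2-A\int_\Gamma(\Pi\eta-\Pi u)\Pi\eta\,dS.
\end{equation}
By Young's inequality, these three identities imply
\begin{align}
J'&\le-\tfrac12Z^2+C_1A^2\|\nabla u\|^2,\label{i1}\\
(\|\tu\|^2)'&\le-D\|\nabla u\|^2+C_1A^2(d^2+Z^2),\label{i2}\\
(d^2)'&\le-c_0Ad^2+C_1A\|\nabla u\|^2.\label{i3}
\end{align}

\begin{proposition}\label{prop:gen}
Assume \textbf{(H1)}--\textbf{(H3)}. Then $u$ and $\eta$ converge in $L^2$ to constants, which coincide if $A\notin L^1$. The function $\vp(t)$ approaches a compact set of stationary states in $H^2(\Gamma)$. In particular, it is eventually bounded away from $\pm1$. Moreover, $J$ has a limit $J_\infty$, and for some $\beta\in(1/2,1)$ and almost all large $t$,
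\begin{equation}\label{LSJ}
|J-J_\infty|\le C(Z^{2\beta}+Z^2).
\end{equation}
\end{proposition}

\begin{proof}
The functions $\tu$ and $\Pi\eta$ belong to $L^2(0,\infty;H^1)$ and their time derivatives to $L^2(0,\infty;(H^1)')$. Hence both tend to $0$ in $L^2$. By \eqref{i3} and \eqref{L1}, $d$ converges, with limit $0$ if $A\notin L^1$. The conservation laws now give the limits of $u$ and $\eta$. By \eqref{split}, $J$ and $E(\vp)$ have a common limit. Since $M(\vp)=\Pi(\mu+\eta/2)$, Lemma \ref{lem:LS}(2) gives \eqref{LSJ}.

Let $\partial^h$ be a difference quotient in time. Test the equation for $\partial^h\vp$ with $(-\Delta_\Gamma)^{-1}\partial^h\vp$. Using $W''\ge-\theta_0$ and interpolation, we get
$$\tfrac d{dt}\|\partial^h\vp\|_{-1}^2\le C\|\partial^h\vp\|_{-1}^2+C\|\partial^h\Pi\eta\|_{-1}^2.$$
The uniform Gronwall lemma yields $\|\nabla_\Gamma\mu(t)\|^2\le C\int_{t-1}^\infty\|\dot X\|_H^2$ for almost all $t>1$. Thus $\|M(\vp(t))\|\to0$ outside a null set of times, and Lemma \ref{lem:LS}(1) applies. The null set is removed by weak lower semicontinuity.
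\end{proof}

To prove Theorem \ref{thm:conv}, it therefore suffices to show that $\Pi\vp(t)$ converges in $\|\cdot\|_{-1}$. This is the case if $Z\in L^1(0,\infty)$. We use a variant of the usual dyadic summation argument (cf.\ \cite{HT,CJ}).

\begin{lemma}\label{lem:dy}
Let $\beta\in(1/2,1)$ and $r\in\{1/2,1\}$. For large $t$, let $\cH\ge0$ be nonincreasing and locally absolutely continuous, and suppose that
$$\cH\le C(|\cH'|^\beta+|\cH'|)+G,\qquad 2^{-j}\int_{2^j}^{2^{j+1}}G\,dt\le o(1)\cH(2^{j-1})+\gamma_j,$$
where $\gamma_j\ge0$ and $\sum(2^j\gamma_j)^r<\infty$. Then $\sum(2^j\cH(2^j))^r<\infty$. If $r=1/2$, then $|\cH'|^{1/2}$ is integrable near infinity.
\end{lemma}

\begin{proof}
Average over $[2^j,2^{j+1}]$ and apply the inequalities of Jensen and Young. For large $j$,
$$\cH(2^{j+1})\le\tfrac1{16}\cH(2^{j-1})+C2^{-j\beta/(1-\beta)}+\gamma_j.$$
Multiply by $2^{j+1}$, raise to the power $r$ and sum, noting that $\beta/(1-\beta)>1$. Finally, $\int_{2^j}^{2^{j+1}}|\cH'|^{1/2}\le(2^j\cH(2^j))^{1/2}$.
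\end{proof}

\subsection{Proof of Theorem \ref{thm:conv} in cases (ii)--(iv)}

Let $b(t)=\sup_{s\ge t}A(s)$, a nonincreasing Lipschitz function. In cases (ii) and (iii), for each $\lambda\in(0,1)$ and all large $t$,
\begin{equation}\label{alt}
\int_{\lambda t}^tA\,ds\ge1\qquad\text{or}\qquad b(t)\le t^{-1/2}.
\end{equation}
Set $\mathcal D=Z^2+b^2\|\nabla u\|^2+b^3Ad^2$. We construct a function $\cH$ decreasing to $0$ such that, for large $t$,
\begin{equation}\label{HD}
\mathcal D\le-C\cH',\qquad \cH\le C(\mathcal D^\beta+\mathcal D+b^3d^2).
\end{equation}
If $b\not\to0$, then $A\notin L^1$ by \eqref{alt}, so $d\to0$. In this case $\cH=\mathcal E-\lim\mathcal E$ works, by \eqref{split}, \eqref{L1} and \eqref{LSJ}. If $b\to0$, take
$$\cH=J-J_\infty+K_1b^2\|\tu\|^2+K_2b^3d^2,\qquad K_1=\frac{C_1+1}D,\quad K_2=\frac{C_1K_1+1}{c_0}.$$
Then \eqref{i1}--\eqref{i3} give $\cH'\le-\frac12\mathcal D+Cb^4(Z^2+\|\nabla u\|^2)$, and \eqref{HD} follows.

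Suppose that the first alternative in \eqref{alt} holds, and choose $t'\ge\lambda t$ with $\int_{t'}^tA=1$. By \eqref{i3}, $d(t)^2\le d(s)^2+C_1\int_{t'}^tA\|\nabla u\|^2$ for $s\in[t',t]$. Integrate this against $A(s)\,ds$ and use the monotonicity of $b$ to get $b(t)^3d(t)^2\le C\int_{\lambda t}^t\mathcal D$. Hence, under either alternative,
$$b(t)^3d(t)^2\le C\big(\cH(\lambda t)-\cH(t)\big)+Ct^{-3/2},$$
with $C$ independent of $\lambda$. For $\lambda\ge1/2$, the average of $\cH(\lambda t)-\cH(t)$ over $[2^j,2^{j+1}]$ is at most $C(1-\lambda)\cH(2^{j-1})$. Since $\lambda$ is arbitrary, Lemma \ref{lem:dy} applies with $r=1/2$ and gives $Z\in L^1$.

In case (iv), let $u^\perp$ be $u$ minus its averages over the concentric spheres, so that $u^\perp|_\Gamma=\Pi u$. Test the bulk equation with $u^\perp$ and add \eqref{Jid}. The function $\cH=J-J_\infty+\frac12\|u^\perp\|^2$ tends to $0$ and satisfies $-\cH'\ge Z^2+D\|\nabla u^\perp\|^2$. Lemma \ref{lem:dy} applies with $G=0$. \hfill$\square$

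\subsection{Proof of Theorem \ref{thm:conv} in case (i)}

\textbf{Step 1. Weighted estimates}. Multiplying \eqref{i2} by $t^{1/3}$ and using \eqref{L1}, we find $\int_1^\infty t^{1/3}\|\nabla u\|^2<\infty$. Hence $\int_1^\infty tA^2\|\nabla u\|^2<\infty$. By \eqref{i1}, Lemma \ref{lem:dy} applies with $r=1$, $G=C_1\int_t^\infty A^2\|\nabla u\|^2$ and $\cH=J-J_\infty+G$. It gives $\sum_j2^j\int_{2^j}^\infty Z^2<\infty$, and in particular $AZ\in L^1$.

Next, \eqref{duh} and \eqref{eqd} give
$$\int_{t_0}^t|\tu|_*\le C|\tu(t_0)|_*+C\int_{t_0}^tA(|d|+Z+|\tu|_*),\qquad \int_{t_0}^tA|d|\le C+C\int_{t_0}^tA|\tu|_*.$$
Since $A\to0$, the terms $A|\tu|_*$ can be absorbed for large $t_0$. Thus $|\tu|_*$ is integrable near infinity, and the numbers
$$\kappa_j=2^j\int_{2^j}^\infty Z^2\,dt+\int_{2^j}^{2^{j+2}}|\tu|_*\,dt+2^{-j/3}$$
are summable.

\smallskip\noindent\textbf{Step 2. Averaging in time}. Put $\ell=t^{1/3}$, $\widehat w(t)=\int_0^1w(t+\ell\varsigma)\,d\varsigma$ and $e(t)=\int_t^{t+\ell}Z^2$. Let $t$ be large, so that $\vp$ is bounded in $H^2$ and separated from $\pm1$. Elliptic regularity and interpolation give, for almost all $s,s'\in[t,t+\ell]$,
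$$\|\vp(s)-\vp(s')\|_{H^2}\le C\big(\|\vp(s)-\vp(s')\|_{-1}+Z(s)+Z(s')\big)\le C\big(\sqrt{\ell e}+Z(s)+Z(s')\big).$$
Expand $W'(\vp(s))$ around $\widehat\vp(t)$ in the algebra $H^2(\Gamma)$. The linear term has zero average in $s$, so
$$\big\|\widehat{\nabla J(X)}-\nabla J(\widehat X)\big\|_H\le\frac C\ell\int_t^{t+\ell}\|\vp(s)-\widehat\vp(t)\|_{H^2}^2\,ds\le C\ell e.$$
Differentiating $\widehat X$ and using \eqref{eqX} and $\dot\ell\le t^{-2/3}$, we obtain
$$\tfrac d{dt}\widehat X=-\nabla J(\widehat X)+k,\qquad \|k\|_H\le C\big(\ell e+t^{-1/3}\widehat{|\tu|_*}+t^{-1/3}\widehat Z\big).$$
On $[2^j,2^{j+1}]$ we have $\ell^3\asymp2^j$, and
\begin{gather*}
\sup e\le2^{-j}\kappa_j,\qquad \int e\le C\ell2^{-j}\kappa_j,\qquad \int\widehat Z^2\le C2^{-j}\kappa_j,\\
\sup\widehat{|\tu|_*}\le C\kappa_j/\ell,\qquad \int\widehat{|\tu|_*}\le C\kappa_j.
\end{gather*}
Together with $\kappa_j\ge2^{-j/3}$, these bounds give
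\begin{equation}\label{kest}
\int_{2^j}^{2^{j+1}}\|k\|_H^2\,dt\le C2^{-j}\kappa_j^2.
\end{equation}

\smallskip\noindent\textbf{Step 3. Conclusion}. We have $\|\widehat\vp-\vp\|_{-1}\le\sqrt{\ell e}\to0$. By Proposition \ref{prop:gen}, this convergence also holds in $H^2$, and $J(\widehat X)\to J_\infty$. Lemma \ref{lem:LS}(2) gives \eqref{LSJ} for $\widehat X$ as well. Set $G=\frac12\int_t^\infty\|k\|_H^2$ and $\cH=J(\widehat X)-J_\infty+G$. Then $\cH'\le-\frac12\|\nabla J(\widehat X)\|_H^2$, and by \eqref{kest},
$$\sum_j\big(2^jG(2^j)\big)^{1/2}\le C\sum_j\sum_{i\ge j}2^{(j-i)/2}\kappa_i<\infty.$$
Lemma \ref{lem:dy} with $r=1/2$ shows that $\|\nabla J(\widehat X)\|_H$ is integrable near infinity. So is $\|k\|_H$, by \eqref{kest}. Hence $\widehat X$ converges in $H$, and $\Pi\vp$ converges in $\|\cdot\|_{-1}$. \hfill$\square$

\section{Nonconvergence below the Critical Exponent}\label{sec:non}

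Fix an integer $m\ge8$ with $(m-4)/(3m+1)\ge\alpha$. We first study a polynomial gradient flow in $\R^3$. We then realize it on a center manifold of \eqref{eqX}, and finally we steer it by pulses of $A$.

\subsection{A polynomial model}\label{sec:model}

For $y=(\bar y,y_3)$ with $\bar y=(y_1,y_2)$, define
\begin{gather*}
P=y_1^{m-1}(y_1+y_2),\qquad V_+=-\tfrac43P^3,\qquad V_-=\tfrac{4m}{3m+1}y_1^{3m+1}+4y_1^{3m}y_2+6y_1^{3m-1}y_2^2,\\
Q(y)=\tfrac13y_3^3-P^2y_3-\tfrac23P^3+V_-.
\end{gather*}
In terms of $\xi=y_3/P$,
\begin{equation}\label{gradQ}
\partial_3Q=P^2(\xi^2-1),\qquad \nabla_{\bar y}Q=\nabla V_--2P^2(\xi+1)\nabla P.
\end{equation}
Thus the flow of $-\nabla Q$ has an attracting sheet $\xi=1$ and a repelling sheet $\xi=-1$. On them, $\bar y$ moves to leading order along the flows $\Phi_+^s$ of $-\nabla V_+$ and $\Phi_-^s$ of $-\nabla V_-$, respectively.

\begin{lemma}\label{lem:loop}
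There are a closed disc $\mathbb B$ about $(1,0)$, on which $|P-1|\le0.01$, and $\gamma>0$ such that $\Phi_+^\gamma\circ\Phi_-^\gamma$ is a strict contraction of $\mathbb B$. The closed curve traced by its fixed point $\bar y_*$ under the two flows lies in the interior of $\mathbb B$ and satisfies $\mathfrak a:=\oint y_1\,dy_2\ne0$.
\end{lemma}

\begin{proof}
At $(1,0)$ we have $\nabla V_-=-\nabla V_+=4\mathbf e$ with $\mathbf e=(m,1)$, and
$$\mathsf A:=D^2(V_++V_-)=4\begin{pmatrix}m&1\\1&1\end{pmatrix}>0.$$
Also $\Phi_+^\gamma\circ\Phi_-^\gamma=\mathrm{id}-\gamma\nabla(V_++V_-)+O(\gamma^2)$ in $C^1$. For a small disc and small $\gamma$, this map is therefore a contraction, with fixed point $(1,0)+O(\gamma)$. The two arcs of the closed curve are nontrivial graphs over the direction $\mathbf e$ with the same endpoints. Up to $O(\gamma)$, the difference of their second derivatives is a nonzero multiple of $\det(\mathbf e,\mathsf A\mathbf e)=4(m-1)$. So one arc lies strictly on one side of the other, and $\mathfrak a\ne0$.
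\end{proof}

\begin{lemma}\label{lem:track}
Let $0<\rho\le\iota\ll1$. Let $y(s)$, $0\le s\le S$, be a $C^1$ curve with $\bar y/\rho\in\mathbb B$ and
\begin{equation}\label{incl}
|\dot y+\nabla Q(y)|\le\iota|\nabla Q(y)|+\rho^{3m+1}.
\end{equation}
Assume one of the following:
\begin{itemize}
\item[$(-)$] $\xi\in[-2,0]$ throughout, and $S\le S_-:=\gamma\rho^{1-3m}$;
\item[$(+)$] $\xi(0)\in[-3/4,0]$, and $S\le S_+:=\gamma\rho^{2-3m}$.
\end{itemize}
In case $(-)$, $\dot\xi>0$ where $\xi=0$ and $\dot\xi<0$ where $\xi=-2$. In case $(+)$, $\xi$ stays in $[-3/4,1.01]$, and $|\xi(S)-1|\le0.01$ if $S=S_+$. In both cases $\int_0^S|\dot y|\le C\rho$. Moreover, as a function of $\gamma s/S_\pm$, the curve $\bar y/\rho$ is within $C\iota$ in $W^{1,1}$ of the trajectory of $\Phi_\pm$ with the same initial point. The constant $C$ does not depend on $\rho$ or $\iota$.
\end{lemma}

\begin{proof}
Put $\mathsf F=|\partial_3Q|$ and $\mathsf S=\rho/S_\pm$. As long as $\xi\in[-2,0]$, respectively $\xi\in[-3/4,2]$, we have $|\xi\mp1|\le4|\xi^2-1|$. Hence \eqref{gradQ} gives
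$$\nabla_{\bar y}Q=\nabla V_\pm+O(\rho^{m-1}\mathsf F+\rho\mathsf S),\qquad \nabla V_\pm=O(\mathsf S).$$
Since $P\dot\xi=\dot y_3-\xi\nabla P\cdot\dot{\bar y}$, it follows from \eqref{incl} that
\begin{equation}\label{xi}
|P\dot\xi+P^2(\xi^2-1)|\le\tfrac12\mathsf F+C\mathsf S.
\end{equation}
We have $\mathsf S\ll\rho^{2m}$ and $S_+\gg\rho^{-m}$, so \eqref{xi} proves the assertions on $\xi$.

Let $\phi$ be a primitive of $\operatorname{sgn}(\xi^2-1)$. By \eqref{xi}, $\frac d{ds}\phi(\xi)\le P^{-1}(C\mathsf S-\mathsf F/2)$ almost everywhere. Thus $\int\mathsf F\le C(\rho^m+\mathsf SS)\le C\rho$. Consequently $\int|\dot y|\le C\rho$ and $\int|\dot{\bar y}+\nabla V_\pm(\bar y)|\le C\iota\rho$. The last assertion follows from the homogeneity of $V_\pm$ and Gronwall's lemma.
\end{proof}

By the contraction property, errors of size $C\iota$ per cycle keep the rescaled curve within $O(\iota)$ of the loop of Lemma \ref{lem:loop}. We fix $\iota$ so small that it then stays in the interior of $\mathbb B$ and that $\int y_1\,dy_2$ over each rescaled cycle differs from $\mathfrak a$ by at most $|\mathfrak a|/2$.

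\subsection{Realization of the model on a torus}

\subsubsection{Arbitrary jets on a flat torus}

Let $K=3m+2$, and let $\T=(\R/2\pi\mathbb Z)\times(\R/\pi\mathbb Z)$ have coordinates $(s,x)$. Identify the character $e^{i(ks+lx)}$, where $l$ is even, with the Gaussian integer $k+il$. Choose a prime $p=a^2+b^2>4K^2$ with $a>0$ odd and $b>0$ even, and set $\varpi=a+ib$. By unique factorization, the frequencies of norm $p^4$ are $\pm p^2$, $\pm p\varpi^2$, $\pm\varpi^4$ and their conjugates. Write $p\varpi^2=k_1+il_1$ and $\varpi^4=k_2+il_2$. The eigenfunctions of $-\Delta$ on $\T$ that have eigenvalue $p^4$ and are even in $s$ form the space $\mathbb V$ spanned by
\begin{gather*}
\psi_1=\cos k_2s\cos l_2x,\qquad \psi_2=\cos k_2s\sin l_2x,\qquad \psi_3=2^{-1/2}\cos p^2s,\\
\psi_4=\cos k_1s\cos l_1x,\qquad \psi_5=\cos k_1s\sin l_1x.
\end{gather*}
These functions are orthogonal and have equal norms. Put $\psi=(\psi_1,\dots,\psi_4)$.

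\begin{lemma}\label{lem:jet}
There is $\psi_*\in\operatorname{span}(\psi_1,\psi_2,\psi_3)$ with the following property. Let $\phi_*=\frac12\psi_4+\tau\psi_*$ with $\tau>0$ small. Then every $K$-jet at $0\in\R^4$ is the jet of $y\mapsto\int_\T w(\phi_*+y\cdot\psi)$ for some polynomial $w$.
\end{lemma}

\begin{proof}
\textbf{Step 1}. The set $\Sigma=\{\psi_4=1\}=\{e^{i(k_1s\pm l_1x)}=1\}$ is a finite subgroup of $\T$. The characters that are trivial on $\Sigma$ form the lattice $p\varpi^2\mathbb Z+p\overline\varpi^2\mathbb Z$. Suppose that
$$\nu_0p^2+\nu_+\varpi^4+\nu_-\overline\varpi^4=p(m_+\varpi^2+m_-\overline\varpi^2)$$
with integers $|\nu_0|,|\nu_\pm|\le2K$. Reduction modulo $\overline\varpi$ and modulo $\varpi$ shows that $p$ divides $\nu_\pm$, so $\nu_\pm=0$. Then $m_+=m_-$ and $\nu_0p=2m_+(a^2-b^2)$. Since $\sqrt p<|a^2-b^2|<p$, the number $a^2-b^2$ divides $\nu_0$, and $\nu_0=0$.

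Characters with distinct restrictions to $\Sigma$ are linearly independent on $\Sigma$. Hence a nonzero trigonometric polynomial of degree at most $K$ in each of the angles $t_0=p^2s$ and $t_\pm=k_2s\pm l_2x$ cannot vanish on $\Sigma$. Now
$$2\psi_1=\cos t_++\cos t_-,\qquad 2\psi_2=\sin t_+-\sin t_-,\qquad \sqrt2\,\psi_3=\cos t_0.$$
As a map of three independent angles, this has an image with interior points. Since $\psi_4=1$ on $\Sigma$, compactness gives $c>0$ such that
\begin{equation}\label{genpos}
\max_\Sigma|q(\psi)|\ge c
\end{equation}
for all homogeneous polynomials $q$ of degree at most $K$ and of norm one.

\smallskip\noindent\textbf{Step 2}. Choose $\psi_*$ so that it takes different values at points of $\Sigma$ where $\psi$ differs. For small $\tau$, the critical points of $\phi_*$ in $\{\phi_*>1/4\}$ are nondegenerate maxima $z_\tau=z+O(\tau)$ with $z\in\Sigma$. Their values are $\frac12+\tau\psi_*(z)+O(\tau^2)$. So two maxima at the same level have the same $\psi(z)$.

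If the lemma fails, there are homogeneous polynomials $q_j$ of degree $j\le n\le K$, with $q_n$ of norm one, such that $\sum_j\int_\T w^{(j)}(\phi_*)q_j(\psi)=0$. This holds for all polynomials $w$, hence for all smooth $w$. On $(1/4,1)$, the image of the measure $q_j(\psi)\,ds\,dx$ under $\phi_*$ has a locally bounded density $\varrho_j$. We obtain $\sum_j(-1)^j\varrho_j^{(j)}=0$ in distributions, so $\varrho_n$ is continuous there. However, at a critical level $\varrho_n$ jumps by
$$-2\pi\sum q_n(\psi(z_\tau))\,\big(\det D^2\phi_*(z_\tau)\big)^{-1/2},$$
where the sum runs over the maxima at that level. Take the level of a point where the maximum in \eqref{genpos} is attained. For small $\tau$, uniformly in $q_n$, all terms are nonzero and have the same sign. This is a contradiction.
\end{proof}

\subsubsection{The domain and the potential}

For a smooth bounded domain $\mathcal O$, let $N_{\mathcal O}$ be the mean-free solution of
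$$D\Delta N_{\mathcal O}=|\partial\mathcal O|/|\mathcal O|,\qquad D\partial_{\mathbf n}N_{\mathcal O}=1.$$
We need a planar domain $\mathcal O$ of perimeter $2\pi$ whose boundary has an arclength parametrization $(r(s),z(s))$, with $r$ even and $z$ odd, such that
\begin{equation}\label{Nc}
\int_0^{2\pi}N_{\mathcal O}\cos(p^2s)\,ds\ne0.
\end{equation}
In polar coordinates $(\varrho,\phi)$, take $\{\varrho<1+\zeta\cos p^2\phi\}$ with $\zeta>0$ small, and rescale it by a factor $1+O(\zeta^2)$. The function $\frac12\varrho^2-\zeta p^{-2}\varrho^{p^2}\cos p^2\phi$ has Laplacian $2$ and normal derivative $1+O(\zeta^2)$. By the energy estimate it equals $DN_{\mathcal O}$ up to a constant and an error $O(\zeta^2)$ in $H^1$. Its boundary value is $\frac12+\zeta(1-p^{-2})\cos p^2\phi+O(\zeta^2)$, and $s=\phi+O(\zeta)$. This proves \eqref{Nc}.

Let $L$ be a large integer and $\ve=L^{-1/2}$. Define $\Omega$ by revolving $\mathcal O+(L,0)$ about the $z$-axis, and put $N=N_\Omega$. If $x$ is $L$ times the angle of revolution, the metric of $\Gamma$ is
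$$ds^2+(1+\ve^2r(s))^2dx^2.$$
From now on we consider only functions that are invariant under the reflection $z\mapsto-z$ and under rotation by $\pi/L$, and we take $\langle\vp_0\rangle_\Gamma=0$. System \eqref{sys} preserves these conditions. Functions on $\Gamma$ become functions on $\T$ that are even in $s$. We divide $J$ and the scalar product $\langle\cdot,\cdot\rangle$ of $H$ by $2L$. This does not change $\nabla J$, and both have flat limits as $\ve\to0$. The function $N$ is axisymmetric and solves a Neumann problem in $\mathcal O$ with weight $1+\ve^2r$, so $N\to N_{\mathcal O}$ in $H^1(\mathcal O)$.

By Lemma \ref{lem:jet}, there is a finite-dimensional space $\mathcal W$ of polynomials that is mapped isomorphically onto the $K$-jets. For $w\in\mathcal W$, put
$$W(r)=-\tfrac12p^4r^2+\ve\big(F_{\log}(r)+w(r)\big).$$
This potential satisfies \textbf{(H1)} with a large $\theta_0$. Consider $E(\Pi(\phi_*+y\cdot\psi+\zeta))$, where $y\in\R^4$ is small and $\zeta\in H^3(\T)$ is orthogonal to $1$ and $\mathbb V$ in the flat sense. This expression is smooth in $(y,\zeta,w,\ve)$, with $\ve$ regarded as a real parameter. At $\ve=0$ it equals the nondegenerate form $\frac12\int_\T(|\nabla\zeta|^2-p^4\zeta^2)$. The implicit function theorem gives a smooth critical point $\zeta(y,w,\ve)=O(\ve)$. The critical value has the form $\ve R(y,w,\ve)$ with $R$ smooth and
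$$R(y,w,0)=\int_\T(F_{\log}+w)(\phi_*+y\cdot\psi).$$
A second application of the implicit function theorem gives $w=w_\ve$ for which the $K$-jet of $R$ at $y=0$ is exactly $Q(y_1,y_2,y_3)+\frac12y_4^2$. We then eliminate $y_4$ by solving $\partial_4R=0$, which gives $y_4=O(|y|^K)$.

Henceforth $y\in\R^3$. Let $\phi(y)$ be the function on $\Gamma$ obtained in this way, and set
$$\Xi(y)=\big(\phi(y),\tfrac12\phi(y)\big),\qquad X_*=\Xi(0),\qquad \mathcal R(y)=J(\Xi(y)).$$
Let $\ell_i(X)$ be the flat Fourier coefficient of $\psi_i$ in the first component of $X$, and let $\mathcal N=\bigcap_{i=1,2,3,5}\ker\ell_i$. The map $\Xi$ is smooth with values in $H_1:=H\cap(H^3\times H^1)$, and
\begin{equation}\label{Xi}
\begin{gathered}
\ell_i(\Xi(y)-X_*)=y_i\ \ (i\le3),\qquad \ell_5(\Xi(y))=0,\qquad \nabla J(\Xi(y))\perp\mathcal N,\\
\mathcal R(y)=\ve Q(y)+O(|y|^{K+1}).
\end{gathered}
\end{equation}
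The Hessian of $J$ at $X_*$ is nondegenerate on $\mathcal N$. As $\ve\to0$,
\begin{equation}\label{lim}
X_*\to(\phi_*,\phi_*/2),\qquad \Xi_j:=\partial_j\Xi(0)\to(\psi_j,\psi_j/2).
\end{equation}
In particular, $\max|\phi(0)|<3/4$ and $\ell_5(\partial_xX_*)\ne0$ for small $\tau$ and $\ve$.

\subsubsection{The center manifold}

The energy is invariant under the translations $\mathsf T_\vartheta$ in $x$, so $\nabla J(X)\perp\partial_xX$. The vectors $\partial_j\Xi(y)$ and $\partial_x\Xi(y)$ span a complement of $\mathcal N$. Thus \eqref{Xi} gives
\begin{equation}\label{gXi}
\|\nabla J(\Xi(y))\|_H\le C|\nabla\mathcal R(y)|=O(|y|^2).
\end{equation}
Hence $X_*$ is a critical point of $J$. Its Hessian $\cL$ is self-adjoint in $H$, is bounded below, and has domain $H_1$ and compact resolvent. By \eqref{gXi} and the nondegeneracy on $\mathcal N$, the kernel of $\cL$ is spanned by $\Xi_1,\Xi_2,\Xi_3$ and $\partial_xX_*$. The map $\nabla J(X)-\cL(X-X_*)$ is smooth from a neighborhood of $X_*$ in $H_{3/4}:=H\cap(H^2\times H^{1/2})$ into $H$.

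Near the orbit of $X_*$, write $X=\mathsf T_\vartheta Y$ with $\ell_5(Y)=0$. Then \eqref{eqX} becomes
\begin{equation}\label{slice}
\dot Y=\mathcal F(Y)+\mathbf f,\qquad \dot\vartheta=-\Theta(Y),
\end{equation}
where $\mathbf f=\mathsf T_{-\vartheta}(0,f)$ and
$$\mathcal F(Y)=-\nabla J(Y)+\Theta(Y)\partial_xY,\qquad \Theta(Y)=\frac{\ell_5(\nabla J(Y))}{\ell_5(\partial_xY)}.$$
Equip $\ker\ell_5$ with the scalar product $\langle\cdot,\cdot\rangle_0$ of the quotient $H/\R\partial_xX_*$. Then $\cL_0=-D\mathcal F(X_*)$ is self-adjoint, with kernel $\mathcal K=\operatorname{span}(\Xi_1,\Xi_2,\Xi_3)$. The nonlinear part of $\mathcal F$ is again smooth from $H_{3/4}$ to $H$.

We use the center manifold theorem in Hilbert spaces \cite[Chapter 2]{HI}. For such an equation it provides a locally invariant $C^3$ manifold in $H_1$ that is tangent to $\mathcal K$ at $X_*$. Parametrize it as $\Psi(y)$, with $\ell_i(\Psi(y)-X_*)=y_i$ for $i\le3$. Then $\partial_j\Psi(0)=\Xi_j$, and $\mathcal F(\Psi(y))=D\Psi(y)g(y)$ for a vector field $g$ near $0\in\R^3$. Let $\mathcal B=D\Psi(0)^{-1}P_{\mathcal K}$, where $P_{\mathcal K}$ is the orthogonal projection onto $\mathcal K$.

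\begin{proposition}\label{prop:cm}
One can fix first $\tau$ and then $L$ so that the following hold for small $y$.
\begin{itemize}
\item[(1)] For some $\kappa>0$, $|g+\kappa\nabla Q|\le\kappa\iota|\nabla Q|+C|y|^{3m+2}$. Also $\|\nabla J(\Psi)\|_H\le C|g|$.
\item[(2)] $\Theta(\Psi(y))=\omega(y)g(y)$ for a $C^2$ one-form $\omega$ with $\omega_{12}:=d\omega(0)(e_1,e_2)\ne0$.
\item[(3)] The vector $\mathsf b=\mathcal B(0,\Pi N)$ satisfies $\mathsf b_3\ne0$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $\nabla J(\Psi)\perp\partial_x\Psi$, we have $\|\nabla J(\Psi)\|_H\le\|D\Psi\,g\|_H$ and $\Theta(\Psi)=\omega g$ with
$$\omega=\langle d\Psi,\partial_x\Psi\rangle/\|\partial_x\Psi\|_H^2.$$
The operator $\partial_x$ is skew, so the exterior derivative of the numerator has $(1,2)$ component $2\langle\Xi_2,\partial_x\Xi_1\rangle$ at $0$. We have $\partial_x\psi_1=-l_2\psi_2$ and $\int_\T\psi_j\partial_x\phi_*=O(\tau)$ for $j\le3$. By \eqref{lim}, as $\ve\to0$ the number $\omega_{12}$ tends to
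$$-2l_2\|\psi_2\|^2/\|\partial_x\phi_*\|^2+O(\tau).$$
This proves (2). In the same way, the matrix $\mathsf G=(\langle\Xi_i,\Xi_j\rangle_0)$ tends to a positive multiple of $I+O(\tau^2)$. By \eqref{Nc}, the vector $\mathsf G\mathsf b=(\langle(0,\Pi N),\Xi_j\rangle_0)_j$ tends to a nonzero multiple of $e_3$. This proves (3).

For (1), note that $U=\Psi(y)-\Xi(y)$ belongs to $\mathcal N$, where $\|\cL U\|_H\ge c\|U\|_{H_1}$. Moreover,
$$\nabla J(\Psi)-\nabla J(\Xi)=\cL U+O(|y|\,\|U\|_{H_1}).$$
With \eqref{gXi}, this gives $\|U\|_{H_1}\le C(|g|+|\nabla\mathcal R|)$. Now pair the last display with $\partial_j\Xi(y)$. Use $\cL\Xi_j=0$ and $\nabla J(\Psi)=-D\Psi\,g+(\omega g)\partial_x\Psi$. The result is
$$\mathsf Gg+\nabla\mathcal R=O\big(|y|(|g|+|\nabla\mathcal R|)\big).$$
So (1) follows from \eqref{Xi} and the limit of $\mathsf G$.
\end{proof}

Write $Y=\Psi(y)+h$ with $h\perp\mathcal K$, and let $|||h|||$ denote the norm of $h$ in $H_{3/4}$. Projecting \eqref{slice} onto $\mathcal K$ and its complement gives
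\begin{align}
\dot y&=g(y)+\mathcal B\mathbf f+O\big(|y|\,\|f\|+(|y|+|||h|||)\,|||h|||\big),\label{eqy}\\
\dot h+\cL_0h&=O\big(\|f\|+(|y|+|||h|||)\,|||h|||\big)\quad\text{in }H.\label{eqh}
\end{align}
Split $h=h_u+h_s$ according to the negative and positive eigenvalues of $\cL_0$. The unstable part $h_u$ is finite-dimensional, and $|h_u|$ denotes its norm for $\langle\cdot,\cdot\rangle_0$. Fix $\nu>0$ such that all nonzero eigenvalues have modulus greater than $2\nu$.

Near the orbit of $X_*$, equations \eqref{eqX}--\eqref{equ} form a semilinear parabolic problem in $H_{3/4}\times\R\times H^{3/4}(\Omega)$. Its solutions depend continuously on the data and on $A$ \cite[Chapter 3]{He}. By uniqueness, they are the weak solutions of \eqref{sys}.

\subsection{The exchange rate and a priori estimates}

For $n\ge n_0\gg1$, put $\rho_n=n^{-1/2}$ and $T_n=\rho_n^{6-m}\ge n$. Define $t_{n_0}=0$ and
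$$t_n'=t_n+5T_n,\qquad t_n''=t_n'+\gamma\kappa^{-1}\rho_n^{1-3m},\qquad t_{n+1}=t_n''+\gamma\kappa^{-1}\rho_n^{2-3m}.$$
During $[t_n,t_n']$ a pulse will push the solution to the repelling sheet. The solution follows that sheet until $t_n''$ and then falls back to the attracting sheet.

Let $a_n=n^{-3/2}$ in case (a) and $a_n=1/(c_0n)$ in case (b). Fix $0\le\chi\in C_c^\infty(1,2)$ with $\int\chi=1$. For parameters $\sigma_n\in[1/2,4]$, set
$$A(t)=\sum_{n\ge n_0}\frac{a_n\sigma_n}{T_n}\,\chi\Big(\frac{\sigma_n(t-t_n)}{T_n}\Big).$$
The $n$-th pulse is supported in $I_n=[t_n+T_n/4,\,t_n+4T_n]$. It has integral $a_n$ and height $O(n^{-(m-4)/2})$. Since $t_n\sim Cn^{(3m+1)/2}$, the rate $A$ satisfies \textbf{(H2)} and $A\le C(1+t)^{-\alpha}$. It also satisfies (a), or (b) with $c=2/(c_0(3m+1))$.

Define $d_n=-n^{-3}/(\mathsf b_3\|\chi\|^2_{L^2}a_n^2)$. In both cases,
\begin{equation}\label{dn}
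\mathsf b_3d_n\int_{I_n}A^2\,dt=-\sigma_n\rho_n^m,\qquad \sum_n\big|\ln(d_{n+1}/d_n)+c_0a_n\big|<\infty.
\end{equation}
Put $\hat a_n=a_n/T_n\le Cn^{-2}$ and $f_n=\rho_n^{2m-6}\asymp\hat a_n^2|d_n|$. We shall use the weight
$$B(t)=\max_nf_ne^{-\nu\operatorname{dist}(t,I_n)}.$$
It satisfies $|\dot B|\le\nu B$ and
\begin{equation}\label{B}
B\le Cf_n\ \text{ on }[t_n,t_{n+1}],\qquad B\le Ce^{-cn}\ \text{ on }[t_n',t_{n+1}],\qquad \int_{t_n}^{t_{n+1}}B\le C\rho_n^m.
\end{equation}

We start from $\tu=0$, $d=d_{n_0}$, $\vartheta=0$, $\bar y=\rho_{n_0}\bar y_*$, $\xi=1$, $h_s=0$ and $h_u=h^0$, where $|h^0|\le\Lambda_1B(0)$. The constant $\Lambda_1$ is chosen below, and the total cholesterol mass is arbitrary. Given $n_1>n_0$, let $t_*$ be the smallest of $t_{n_1}$ and the following times:
\begin{itemize}
\item[(S1)] the first time at which $|h_u|=\Lambda_1B$;
\item[(S2)] the first time in some $[t_n',t_n'']$ at which $\xi\notin(-2,0)$;
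\item[(S3)] $t_n''+t_{n_1}\max\{0,\,1-4|\xi(t_n'')+\frac12|\}$, for each $t_n''$ that is reached.
\end{itemize}

\begin{lemma}\label{lem:apr}
There are $\Lambda_1$, $\Lambda$ and $n_0$, independent of $n_1$, $h^0$ and $(\sigma_n)$, such that the solution exists up to $t_*$ and has the following properties on $[0,t_*]$.
\begin{itemize}
\item[(1)] On $[t_n,t_{n+1}]$ we have $|||h|||\le\Lambda B$, $\bar y/\rho_n\in\mathbb B$ and $|\xi|\le5$.
\item[(2)] At a point where $|h_u|=\Lambda_1B$, the function $|h_u|-\Lambda_1B$ has a positive lower right derivative.
\item[(3)] On $[t_n'-1,t_n']$ we have $|\xi-(1-\sigma_n)|\le1/8$.
\item[(4)] On $[t_n',t_n'']$ and $[t_n'',t_{n+1}]$, cases $(-)$ and $(+)$ of Lemma \ref{lem:track} apply with $\rho=\rho_n$ and time $\kappa t$. If $\xi(t_n')\notin[-2,0]$, then $t_*=t_n'$ and this assertion is void.
\item[(5)] For each completed cycle,
$$\int_{t_n}^{t_{n+1}}|\dot y|\,dt\le C\rho_n,\qquad \Big|\int_{t_n}^{t_{n+1}}y_1\dot y_2\,dt-\mathfrak a\rho_n^2\Big|\le\tfrac12|\mathfrak a|\rho_n^2.$$
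\end{itemize}
\end{lemma}

\begin{proof}
We assume (1) up to some time and improve it. Throughout, $n_0$ is large compared with $\Lambda$.

\smallskip\noindent\textbf{Step 1. The bulk}. Assume inductively that $|\tu(t_n)|_*\le e^{-cn}$ and $|d(t_n)/d_n-1|\le0.01$. On $[t_n,t_n']$ we have $A\le C\hat a_n$ and $|\dot A|\le C\hat a_n/n$. By Proposition \ref{prop:cm}(1), $|g|\le C\rho_n^{2m}$, and hence
$$\|\Pi\eta\|\le C(|||h|||+|g|)\le C\Lambda f_n\le\hat a_n|d_n|/n.$$
Estimate \eqref{duh} and equation \eqref{eqd} now give
$$|\tu|_*\le C\hat a_n|d_n|,\qquad |d-d(t_n)|\le C|d_n|/n,\qquad d(t_n')=d(t_n)e^{-c_0a_n}\big(1+O(n^{-3})\big).$$
On $[t_n',t_{n+1}]$, $d$ is constant and $\tu$ decays exponentially. By \eqref{dn}, the induction closes.

Apply \eqref{duh} to $z=\tu-A\,d(t_n)N$. The source is $-\dot A\,d(t_n)N$ and the flux is $A(d-d(t_n)+\Pi\eta-\tu)$. We find $|z|_*\le C\hat a_n|d_n|/n$. Therefore
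\begin{equation}\label{f}
f=A^2d(t_n)\Pi N+O(f_n/n)\quad\text{in }L^2(\Gamma),\ \text{on }I_n,
\end{equation}
and $f=0$ between the pulses. In particular, $\|f\|\le CB$ with $C$ independent of $\Lambda$.

\smallskip\noindent\textbf{Step 2. The hyperbolic directions}. The right-hand side of \eqref{eqh} is bounded by $C_2B$, with $C_2$ independent of $\Lambda$. Hence $\frac d{dt}|h_u|\ge2\nu|h_u|-C_2B$, and (2) holds with $\Lambda_1=2C_2/\nu$. Since $B(s)\le e^{\nu|t-s|}B(t)$, we also have
$$|||h_s(t)|||\le C\int_0^t(t-s)^{-3/4}e^{-2\nu(t-s)}C_2B(s)\,ds\le CC_2B(t).$$
By (S1), $|||h|||\le C(\Lambda_1+C_2)B$. We choose $\Lambda$ to be twice this constant.

\smallskip\noindent\textbf{Step 3. The center directions}. Assume inductively that $|\xi(t_n)-1|\le0.01$ and $\bar y(t_n)/\rho_n=\bar y_*+O(\iota)$. The main term in \eqref{f} is axisymmetric, and $T_n\rho_n^{2m}=o(\rho_n^m)$. Thus \eqref{eqy} and \eqref{B} give, on $[t_n,t_n']$,
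$$y(t)-y(t_n)=\mathsf b\,d(t_n)\int_{t_n}^tA^2\,ds+o(\rho_n^m),\qquad \int_{t_n}^t|\dot y|\le C\rho_n^m.$$
By \eqref{dn} and $|P/\rho_n^m-1|\le0.01$, this proves (3) and $|\xi|<5$ on that interval.

On $[t_n',t_{n+1}]$ the error in \eqref{eqy} is $O(e^{-cn})$, so Proposition \ref{prop:cm}(1) gives \eqref{incl}. Rules (S2) and (S3) supply the conditions on $\xi$ in Lemma \ref{lem:track}, which proves (4). That lemma gives $|\xi(t_{n+1})-1|\le0.01$. Since $\rho_{n+1}/\rho_n\to1$, it also gives
$$\Big|\frac{\bar y(t_{n+1})}{\rho_{n+1}}-\Phi_+^\gamma\circ\Phi_-^\gamma\Big(\frac{\bar y(t_n)}{\rho_n}\Big)\Big|\le C\iota,$$
with $C$ depending only on the model. By the choice of $\iota$ in Section \ref{sec:model}, the induction closes, $\bar y/\rho_n$ stays in the interior of $\mathbb B$, and (5) holds.
\end{proof}

\subsection{Proof of Theorem \ref{thm:non}}

\textbf{Step 1. Choice of the parameters}. Fix $n_1$, and let $(h^0,\sigma_{n_0},\dots,\sigma_{n_1-1})$ range over the product of the ball $\{|h^0|\le\Lambda_1B(0)\}$ and a cube.

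The time $t_*$ depends continuously on these parameters. Indeed, the stopping conditions are closed, which gives lower semicontinuity. The exits in (S1) and (S2) are strict, by Lemmas \ref{lem:apr} and \ref{lem:track}. The time in (S3) is continuous, and it also covers an exit through (S2) that occurs exactly at $t_n''$. This gives upper semicontinuity.

Define a continuous map with components $h_u(t_*)/B(t_*)$ and
$$\Delta_n=\begin{cases}
\frac32-\sigma_n,& t_*\le t_n'-1,\\[2pt]
(t_n'-t_*)(\frac32-\sigma_n)+(t_*-t_n'+1)(\xi(t_*)+\frac12),& t_n'-1\le t_*\le t_n',\\[2pt]
\xi(\min\{t_*,t_n''\})+\frac12,& t_*\ge t_n'.
\end{cases}$$
If $|h^0|=\Lambda_1B(0)$, then $t_*=0$ and the first component is $h^0/B(0)$. If $\sigma_n=1/2$ or $\sigma_n=4$, then Lemma \ref{lem:apr}(3) shows that $t_*\le t_n'$ and that $\Delta_n$ has the sign of $\frac32-\sigma_n$. So the linear homotopy to $(h^0/B(0),(\frac32-\sigma_n)_n)$ has no zero on the boundary. By Brouwer's degree theory, our map has a zero.

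At this zero, $h_u(t_*)=0$ excludes (S1), and $\Delta_n=0$ excludes (S2) and (S3). Hence $t_*=t_{n_1}$, and $\xi(t_n'')=-1/2$ for all $n<n_1$. Let $n_1\to\infty$ and pass to a subsequence along which every parameter converges. By continuous dependence, we obtain a rate $A$ and a global solution for which (1) and (5) of Lemma \ref{lem:apr} hold for all $n$. In particular,
\begin{equation}\label{Ylim}
Y(t)\to X_*\quad\text{in }H_{3/4}.
\end{equation}

\smallskip\noindent\textbf{Step 2. The rotation}. By \eqref{slice}, Proposition \ref{prop:cm}(2) and \eqref{eqy},
$$\dot\vartheta=-\omega(y)\dot y+O(B),$$
and $B$ is integrable by \eqref{B}. Taylor's formula gives a quadratic polynomial $\Upsilon$ such that
$$\omega=d\Upsilon+\omega_{12}\,y_1\,dy_2+O(|y|^2+|y_3|).$$
By Lemma \ref{lem:apr}, the last term contributes $O(\rho_n^3)$ on the $n$-th cycle, which is summable. The exact term contributes a bounded amount in total. Hence
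$$\vartheta(t_n)=-\omega_{12}\sum_{j=n_0}^{n-1}\int_{t_j}^{t_{j+1}}y_1\dot y_2\,dt+O(1).$$
By Lemma \ref{lem:apr}(5), all terms of this sum have the sign of $\mathfrak a$, and the $j$-th term has modulus at least $|\mathfrak a|/(2j)$. Thus $|\vartheta(t_n)|\to\infty$.

Since $\vartheta$ is continuous, it takes every value modulo $\pi$ at arbitrarily large times. Together with \eqref{Ylim} and $X=\mathsf T_\vartheta Y$, this shows that the $\omega$-limit set of $\vp$ in $H^2(\Gamma)$ is $\{\mathsf T_\vartheta\phi(0):\vartheta\in\R\}$. The stationary state $\phi(0)$ is not axisymmetric, because $\ell_5(\partial_xX_*)\ne0$. The proof is complete. \hfill$\square$

\end{document}
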